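\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Var}{Var}

\title{\textbf{A Short Proof of the Half Chi-Square Limit of the Shrinkage Likelihood Ratio Test for High-Dimensional Subgroup Analysis}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takeishi's shrinkage likelihood ratio test detects a subgroup in a logistic-normal mixture by placing an $L_1$ penalty on a high-dimensional classification parameter that the null hypothesis leaves unidentified. Its null limit is the half chi-square distribution. This paper gives a short proof of that theorem. The main observation is that the penalized estimate of the classification parameter is exactly zero with probability approaching one. The argument needs only a one-sided bound on a second derivative, rounding to a lattice, and Markov's inequality. What remains is a problem of fixed dimension, which is settled by one identity for the score. The proof lowers the required order of the penalty from about $n^{7/8}$ to about $n^{1/2}$. It also covers treatments coded as $\pm1$, for which the original quadratic approximation degenerates.
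\end{abstract}

\section{Introduction}

A search for patients who respond unusually well to a treatment can find a subgroup where none exists, so it is natural to test for existence first. \citet{shen2015} cast this as a test of one component against two in a logistic-normal mixture. The difficulty is that the parameter $\gamma\in\R^d$ governing subgroup membership disappears from the model under the null hypothesis. \citet{takeishi2023} subtracts $p\|\gamma\|_1$ from the log-likelihood. His main theorem (Proposition 3 of that paper) states that the resulting shrinkage likelihood ratio test statistic ($SLRT$) has a half chi-square null limit, even when $d$ is much larger than the sample size $n$.

The original proof, which is the only earlier one we know of, has two demanding parts. First, it obtains a rate for the estimate of $\gamma$ from symmetrization, maximal inequalities, and a multivariate contraction principle that rests on the majorizing measure theorem. Second, it carries this estimate through a fifth-order Taylor expansion and shows that each term involving it is negligible.

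The present proof needs neither part, because it shows that the estimate of $\gamma$ equals zero. At a nonzero coordinate of the estimate, the log-likelihood has slope $\pm p$. Its second derivative is at least a constant times $-n$, so a short step along that coordinate gains an amount of order $p^2/n$. Under the null hypothesis such a gain is too large to occur, since every likelihood ratio has mean one. Once $\gamma$ is gone, a single differentiation yields the quadratic approximation.

Two improvements come with the shorter argument. The condition $p^2\gg n^{7/4}\sqrt{\log n}\,\log d$ is relaxed to $p^2\gg n\log(nd)$. In addition, the limit is established when $|D|$ is constant, where $D$ is the treatment variable. The original assumptions allow this case but the original proof does not cover it. There the limit of $SLRT$ is unchanged, while the convergence rate stated alongside it needs a correction.

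Several ingredients come from earlier work. The use of a penalty to simplify a mixture test is due to \citet{chen2001}. In fixed dimension, \citet{yoshida2023} prove that penalized estimators in non-identifiable models produce exact zeros. Our method of rounding to a lattice, and paying for the union bound with the $L_1$ penalty, is that of \citet{barron2008} and \citet{chatterjee2014}. They use a randomized version to obtain risk bounds, building on \citet{barron1991}. What we add is the step along a nonzero coordinate, which turns their type of bound into an exact zero. Reparameterization at a singular information matrix goes back to \citet{rotnitzky2000}, and was applied to mixture regressions by \citet{kasahara2015} and \citet{takeishi2023}. Equal-weight normal mixtures without covariates were treated by \citet{goffinet1992}; see also \citet{chen2009}. Our last step is the classical boundary argument of \citet{chernoff1954}, of which \citet{andrews1999} and \citet{ekvall2026} give general versions.

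Section 2 recalls the model and the test. Section 3 states the assumptions and three propositions, and Section 4 concludes. Appendix A proves the propositions, and Appendix B supplies the auxiliary results. No result of \citet{takeishi2023} is assumed.

\section{Methodology}

The data are $n$ independent copies of $(Y,W)$, where $W=(X',D,Z')'$ consists of confounders $X\in\R^q$, a treatment $D\in\R$, and classification covariates $Z\in\R^d$. The model for the conditional density of $Y$ is
\begin{equation}\label{density}
f(y|W;\theta,\gamma):=\pi(Z'\gamma)\,\phi_\sigma\big(y-X'\alpha-D(\beta+\lambda)\big)+\big(1-\pi(Z'\gamma)\big)\,\phi_\sigma(y-X'\alpha-D\beta).
\end{equation}
Here $\pi(z):=e^z/(1+e^z)$, $\phi_\sigma$ is the $N(0,\sigma^2)$ density, and $\theta:=(\alpha',\beta,\lambda,\sigma^2)'\in\Theta$. The hypothesis of no subgroup, $\lambda=0$, is tested against $\lambda>0$.

Write $l_n(\theta,\gamma):=\sum_{i=1}^n\log f(Y_i|W_i;\theta,\gamma)$. For a deterministic $p>0$, let $(\hat\theta^*,\hat\gamma^*)$ maximize
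\[
l_n^*(\theta,\gamma):=l_n(\theta,\gamma)-p\|\gamma\|_1
\]
over $\Theta\times\R^d$, and let $\hat\theta_0$ maximize $l_n(\theta,0)$ subject to $\lambda=0$. Any measurable choice of maximizers is allowed. The test statistic is
\[
SLRT:=2\big(l_n(\hat\theta^*,\hat\gamma^*)-l_n(\hat\theta_0,0)\big).
\]

We use the following notation. Put $U:=(X',D)'$ and $M:=1+|Y|+\|U\|$, where $\|\cdot\|$ is the Euclidean norm. The symbols $\mathbb P_n$ and $P$ denote the sample average and the expectation. The letter $C$ stands for a finite constant that does not depend on $n$ and may change between occurrences. We abbreviate ``with probability approaching one'' to w.p.a.1.

\section{Theory}

The null hypothesis is in force from now on. Thus $Y=U'\eta_0+\ve$, where $\eta_0:=(\alpha_0',\beta_0)'$ and $\ve\sim N(0,\sigma_0^2)$ is independent of $W$. The true value $\theta_0=(\eta_0',0,\sigma_0^2)'$ and the law of $U$ are fixed, whereas $d$, $p$ and the law of $Z$ may depend on $n$.

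\subsection{Assumptions}

\begin{assumption}\label{a:par}
$\Theta=\Theta^\alpha\times\Theta^\beta\times[0,u_\lambda]\times(0,\infty)$, where $0<u_\lambda<\infty$, the sets $\Theta^\alpha$ and $\Theta^\beta$ are compact and convex, and $\eta_0$ is interior to $\Theta^\alpha\times\Theta^\beta$.
\end{assumption}

\begin{assumption}\label{a:cov}
(a) $\E\|U\|^{10}<\infty$. (b) $\E[UU']$ is positive definite. (c) For some constants $K_1,K_2>0$, the coordinates of $Z$ satisfy $\mathbb P(|Z_{(j)}|>z)\le K_1e^{-K_2z^2}$ for all $z>0$, $j$ and $n$. (d) $D$ is bounded.
\end{assumption}

\begin{assumption}\label{a:rate}
(a) $n\log(nd)/p^2\to0$. (b) $\log d=O(n)$.
\end{assumption}

Assumptions \ref{a:par} and \ref{a:cov} are those of \citet{takeishi2023}, except that we drop his requirement $\Var(D)>0$. Assumption \ref{a:rate} is implied by his conditions $d\ge2$, $n^{7/4}\sqrt{\log n}\,\log d/p^2\to0$ and $\log d=o(n^{1/4})$. Note that Assumption \ref{a:cov}(a) gives $\E M^{10}<\infty$, and Assumption \ref{a:cov}(b) gives $m:=\E D^2>0$.

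\subsection{Asymptotic Null Distribution of $SLRT$}

The first proposition removes the high-dimensional parameter from the problem.

\begin{proposition}\label{p:zero}
Under Assumptions \ref{a:par}--\ref{a:rate}, the estimators exist and $\hat\gamma^*=0$ w.p.a.1. Moreover, $\hat\theta^*\to_p\theta_0$ and $\hat\theta_0\to_p\theta_0$.
\end{proposition}

Hence $SLRT$ equals, w.p.a.1, the ordinary likelihood ratio statistic of the model with mixing weights $1/2$. In that model we use the mean coefficients, the average variance, and a power of $t:=\lambda/2$ as coordinates:
\[
\eta:=(\alpha',\beta+t)',\qquad v:=\sigma^2+mt^2,\qquad \tau:=t^k,\qquad
k:=\begin{cases}2&\text{if }\Var(D^2)>0,\\ 4&\text{if }D^2=m\text{ a.s.}\end{cases}
\]
The map $\theta\mapsto\psi:=(\eta',v,\tau)'$ is a homeomorphism onto its image, and it sends $\theta_0$ to $\psi_0=(\eta_0',\sigma_0^2,0)'$. By Assumption \ref{a:par}, for small $c>0$ the image contains the compact convex set
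\[
B:=\{\psi:\ \|\eta-\eta_0\|\le c,\ |v-\sigma_0^2|\le c,\ 0\le\tau\le c\}.
\]
We write $l_n(\psi)$ for $l_n(\theta,0)$ and $\hat\psi^*=(\hat\eta^{*\prime},\hat v^*,\hat\tau^*)'$ for the image of $\hat\theta^*$.

Let $H_1,H_2,H_4$ be the Hermite polynomials $x$, $x^2-1$ and $x^4-6x^2+3$, evaluated at $x=\ve/\sigma_0$. The score at $\psi_0$ will turn out to be
\begin{equation}\label{score}
s:=\Big(\frac{U'H_1}{\sigma_0},\ \frac{H_2}{2\sigma_0^2},\ s_\tau\Big)',\qquad
s_\tau:=\begin{cases}(D^2-m)H_2/(2\sigma_0^2)&\text{if }k=2,\\ -m^2H_4/(12\sigma_0^4)&\text{if }k=4.\end{cases}
\end{equation}
It has mean zero. Its three blocks are uncorrelated, by the orthogonality of the Hermite polynomials and $\E(D^2-m)=0$. Also $\mathcal I_\tau:=\E s_\tau^2$ is positive in both cases. Therefore $\mathcal I:=\E[ss']$ is block diagonal and positive definite. Put
\[
S_n:=\sqrt n\,\mathbb P_ns,\qquad N_n:=\mathcal I_\tau^{-1/2}\sqrt n\,\mathbb P_ns_\tau,\qquad Q_n(h):=S_n'h-\tfrac12h'\mathcal Ih.
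\]
By the central limit theorem, $S_n=O_p(1)$ and $N_n\to_dN(0,1)$.

\begin{proposition}\label{p:quad}
Under Assumptions \ref{a:par} and \ref{a:cov}, for every sequence $\delta_n\to0$,
\[
l_n(\psi)-l_n(\psi_0)=Q_n(h)+o_p(1)\,(1+\|h\|)^2,\qquad h:=\sqrt n(\psi-\psi_0),
\]
uniformly over $\psi\in B$ with $\|\psi-\psi_0\|\le\delta_n$.
\end{proposition}

The main theorem follows by maximizing $Q_n$. Below, $\chi_1^2/2+\chi_0^2/2$ denotes the law of $(N\vee0)^2$ for a standard normal $N$.

\begin{proposition}\label{p:main}
Under Assumptions \ref{a:par}--\ref{a:rate},
\begin{enumerate}
\item[(a)] $\sqrt n(\hat\psi^*-\psi_0)=O_p(1)$ and $\sqrt n\,\hat\tau^*=\mathcal I_\tau^{-1/2}(N_n\vee0)+o_p(1)$;
\item[(b)] $SLRT=(N_n\vee0)^2+o_p(1)\to_d\chi_1^2/2+\chi_0^2/2$.
\end{enumerate}
\end{proposition}

Part (b) contains Proposition 3(b) of \citet{takeishi2023} in full. His Proposition 3(a) asserts that $\sqrt n(\eta-\eta_0,\ \sigma^2-\sigma_0^2,\ \lambda^2)$, evaluated at the estimator, is $O_p(1)$. When $\Var(D^2)>0$, this is our part (a), since $\sigma^2=v-m\tau$ and $\lambda^2=4\tau$.

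When $D^2$ is constant, as for a treatment coded $\pm1$, that assertion is false. Part (a) shows that $\sqrt n(\hat\lambda^*)^4$ then has a limit that is positive with probability $1/2$, so $\sqrt n(\hat\lambda^*)^2$ is not bounded in probability. The reason for the discrepancy is that the score for $\lambda^2$ involves $D^2$, whereas the score vector in \citet{takeishi2023} is written with $D$. For a treatment coded $0/1$ the two agree.

\section{Conclusion}

Under the null hypothesis, the $L_1$ penalty sets the classification parameter to zero, and the half chi-square limit is that of a model of fixed dimension. The argument for the exact zero uses the logistic form only through a lower bound on second derivatives, so it may be useful for other tests with unidentified parameters. We do not claim that Assumption \ref{a:rate} is sharp, and we leave open how much power is gained from the smaller penalties it permits.

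\appendix

\section{Proofs}

\begin{proof}[Proof of Proposition \ref{p:zero}]
Take the compact convex set $\tilde\Theta$ and the constant $A$ from Lemma \ref{l:event}, and put
\[
L:=An,\qquad \rho:=\frac p{2L},\qquad b:=\frac{p^2}{8L},\qquad \Delta(\theta,\gamma):=l_n(\theta,\gamma)-l_n(\theta_0,0).
\]
Assumption \ref{a:rate}(a) says that $b/\log(nd)\to\infty$. On $\tilde\Theta\times\R^d$, the function $l_n$ is continuous and bounded above, and the penalty tends to infinity with $\|\gamma\|_1$. Hence, on the event of Lemma \ref{l:event}, both estimators exist and $\hat\theta^*,\hat\theta_0\in\tilde\Theta$.

\medskip\noindent\underline{(i) A nonzero estimate forces a large likelihood ratio on a grid.}
Let $\phi^{(1)},\phi^{(0)}$ be the two normal densities in \eqref{density}. Then
\[
\log f=\log\big(e^{Z'\gamma}\phi^{(1)}+\phi^{(0)}\big)-\log\big(1+e^{Z'\gamma}\big).
\]
The first term is convex in $\gamma$, and $\log(1+e^z)$ has second derivative at most $1/4$. So on the event of Lemma \ref{l:event},
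\[
\partial^2\Delta/\partial\gamma_j^2\ge-\tfrac14\textstyle\sum_iZ_{(j),i}^2\ge-L\qquad\text{for all }j,\theta,\gamma.
\]
Comparison with $(\theta_0,0)$ gives $\Delta(\hat\theta^*,\hat\gamma^*)-p\|\hat\gamma^*\|_1\ge0$. If $\hat\gamma^*\ne0$, then Lemma \ref{l:key}, applied to $\Delta(\hat\theta^*,\cdot)$, provides $\nu\in\mathbb Z^d$ with $\Delta(\hat\theta^*,\rho\nu)\ge b+b\|\nu\|_1$.

Next fix a $1/n$-net $\Theta_n\subset\tilde\Theta$ with at most $Cn^{q+3}$ points. The gradient $\nabla_\theta\log f$ is a convex combination of $\nabla_\theta\log\phi^{(1)}$ and $\nabla_\theta\log\phi^{(0)}$, so its norm is at most $CM^2$ on $\tilde\Theta\times\R^d$. Moving $\hat\theta^*$ to the net thus changes $\Delta$ by at most $C\,\mathbb P_nM^2$, which is below $b/2$ w.p.a.1. Therefore, outside an event of probability $o(1)$, $\hat\gamma^*\neq0$ implies
\begin{equation}\label{grid}
\Delta(\theta,\rho\nu)\ge b/2+b\|\nu\|_1\qquad\text{for some }(\theta,\nu)\in\Theta_n\times\mathbb Z^d.
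\end{equation}

\medskip\noindent\underline{(ii) The event \eqref{grid} is unlikely.}
For fixed $(\theta,\gamma)$, the variable $e^{\Delta(\theta,\gamma)}$ is a likelihood ratio against the true conditional law of the $Y_i$, so it has mean one. By Markov's inequality and a union bound, \eqref{grid} has probability at most
\[
Cn^{q+3}e^{-b/2}\sum_{\nu\in\mathbb Z^d}e^{-b\|\nu\|_1}=Cn^{q+3}e^{-b/2}\Big(1+\frac2{e^b-1}\Big)^d.
\]
This tends to zero because $b/\log(nd)\to\infty$. Hence $\hat\gamma^*=0$ w.p.a.1.

\medskip\noindent\underline{(iii) Consistency.}
It follows that $\hat\theta^*$ maximizes $l_n(\cdot,0)$ over $\tilde\Theta$ w.p.a.1. There $|\log f|\le CM^2$, so by Lemma \ref{l:text}(a), $n^{-1}l_n(\theta,0)$ converges uniformly to the continuous function $P\log f(Y|W;\theta,0)$. By the information inequality, $\theta$ maximizes this limit only if $f(\cdot|W;\theta,0)$ is almost surely the $N(U'\eta_0,\sigma_0^2)$ density. The first, second and fourth cumulants of $f(\cdot|W;\theta,0)$ are $U'\eta$, $\sigma^2+t^2D^2$ and $-2t^4D^4$. With Assumption \ref{a:cov}(b), matching them gives $t=0$, $\sigma^2=\sigma_0^2$ and $\eta=\eta_0$. Thus $\theta_0$ is the only maximizer on the compact set $\tilde\Theta$, and $\hat\theta^*\to_p\theta_0$. The same reasoning on $\tilde\Theta\cap\{\lambda=0\}$ applies to $\hat\theta_0$.
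\end{proof}

\begin{proof}[Proof of Proposition \ref{p:quad}]
Write $g_\psi:=f(\cdot|W;\theta,0)$, $\ell_\psi:=\log g_\psi(Y)$ and $\dot\ell_\psi:=\nabla_\psi\ell_\psi$. On $B$, the variance $\sigma^2=v-mt^2$ is bounded away from zero.

\medskip\noindent\underline{(i) The score.}
Put $x:=(Y-U'\eta)/\sigma$, $w:=t^2/\sigma^2$ and $a:=tDx/\sigma$. Then
\[
\ell_\psi=\text{const}-\log\sigma-\tfrac12x^2-\tfrac12wD^2+\log\cosh a,
\]
and hence
\[
\partial_\eta\ell_\psi=\frac{U(\sigma x-tD\tanh a)}{\sigma^2},\qquad
\partial_v\ell_\psi=\frac{x^2-1+wD^2-2a\tanh a}{2\sigma^2}.
\]
Write $\tanh a=a-a^3\kappa(a)$. The function $\kappa$ is smooth, $\kappa$ and $\kappa'$ are bounded, and $\kappa(0)=1/3$. Since $a^2=wD^2x^2$, we have $a\tanh a=wD^2x^2-w^2D^4x^4\kappa(a)$. For $\tau>0$, apply $k\tau\partial_\tau=t\partial_t$ at fixed $(\eta,v)$ to obtain
\begin{align}
k\tau\,\partial_\tau\ell_\psi&=a\tanh a-wD^2-2mt^2\,\partial_v\ell_\psi\notag\\
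&=w(D^2-m)(x^2-1)-w^2D^2\big\{m(1-2x^2)+(1+2mw)D^2x^4\kappa(a)\big\}.\label{identity}
\end{align}
If $k=2$, then $w=\tau/\sigma^2$. If $k=4$, the first term of \eqref{identity} vanishes and $w^2=\tau/\sigma^4$. In both cases $\tau$ cancels. Thus $\ell_\psi$ is continuously differentiable on $B$, up to and including $\tau=0$, and setting $\psi=\psi_0$ gives $\dot\ell_{\psi_0}=s$ as in \eqref{score}.

These formulas also show that $\|\dot\ell_\psi\|\le CM^4$ on $B$, and that the derivatives of $\dot\ell_\psi$ with respect to $(\eta,v,t)$ are bounded by $CM^5$. As $\E M^{10}<\infty$, Lemma \ref{l:text}(b), with $(\eta,v,t)$ as the index, yields
\begin{equation}\label{equi}
\sqrt n(\mathbb P_n-P)\dot\ell_\psi=S_n+o_p(1)
\end{equation}
uniformly over $\psi\in B$ with $\|\psi-\psi_0\|\le\delta_n$.

\medskip\noindent\underline{(ii) The mean of the score.}
For fixed $U$, the derivative $\nabla_\psi g_\psi=\dot\ell_\psi g_\psi$ has Gaussian tails in $y$, uniformly on $B$. We may therefore differentiate $\int g_\psi\,dy=1$ to get $\int\dot\ell_\psi g_\psi\,dy=0$. With $\psi_u:=\psi_0+u(\psi-\psi_0)$,
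\[
P\dot\ell_\psi=\E\int\dot\ell_\psi\,(g_{\psi_0}-g_\psi)\,dy
=-\Big\{\int_0^1\E\int\dot\ell_\psi\,\dot\ell_{\psi_u}'\,g_{\psi_u}\,dy\,du\Big\}(\psi-\psi_0).
\]
The innermost integral is continuous in $(\psi,\psi_u)$ and bounded by $C(1+\|U\|)^8$. By dominated convergence, the matrix in braces tends to $\mathcal I$ as $\psi\to\psi_0$.

\medskip\noindent\underline{(iii) Integration.}
Combining this with \eqref{equi} gives
\[
\sqrt n\,\mathbb P_n\dot\ell_{\psi_u}=S_n-u\,\mathcal Ih+o_p(1)(1+\|h\|),
\]
uniformly in $u\in[0,1]$ and in $\psi\in B$ with $\|\psi-\psi_0\|\le\delta_n$. Substituting this into
$l_n(\psi)-l_n(\psi_0)=\int_0^1h'\sqrt n\,\mathbb P_n\dot\ell_{\psi_u}\,du$
proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Let $\mathcal H_1:=\R^{q+2}\times[0,\infty)$ and $\mathcal H_0:=\R^{q+2}\times\{0\}$. Let $\hat\psi_1:=\hat\psi^*$, and let $\hat\psi_0$ be the image of $\hat\theta_0$. For $j\in\{0,1\}$, put $\hat h_j:=\sqrt n(\hat\psi_j-\psi_0)$, and let $h_j$ be the maximizer of $Q_n$ over $\mathcal H_j$. Clearly $h_j=O_p(1)$.

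By Proposition \ref{p:zero}, $\hat\psi_j$ is consistent and maximizes $l_n$ over $B\cap(\psi_0+\mathcal H_j)$ w.p.a.1. Comparing it with $\psi_0$ by means of Proposition \ref{p:quad} gives
\[
0\le Q_n(\hat h_j)+o_p(1)(1+\|\hat h_j\|)^2,
\]
so $\hat h_j=O_p(1)$. Comparing it with $\psi_0+h_j/\sqrt n$, which is feasible w.p.a.1, then gives $Q_n(h_j)\le Q_n(\hat h_j)+o_p(1)$. On the other hand, since $\mathcal H_j$ is convex,
\[
Q_n(h_j)-Q_n(\hat h_j)\ge\tfrac12(\hat h_j-h_j)'\mathcal I(\hat h_j-h_j).
\]
Consequently $\hat h_j=h_j+o_p(1)$ and $l_n(\hat\psi_j)-l_n(\psi_0)=Q_n(h_j)+o_p(1)$.

Because $\mathcal I$ is block diagonal, $h_1$ and $h_0$ differ only in the last coordinate, which for $h_1$ is $\mathcal I_\tau^{-1/2}(N_n\vee0)$. This proves (a). Finally, since $\hat\gamma^*=0$ w.p.a.1,
\[
SLRT=2\big(Q_n(h_1)-Q_n(h_0)\big)+o_p(1)=(N_n\vee0)^2+o_p(1),
\]
which proves (b).
\end{proof}

\section{Auxiliary results}

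The first lemma is deterministic and is the heart of Proposition \ref{p:zero}. The second half of its proof is a coordinatewise version of the rounding in \citet{barron2008} and \citet{chatterjee2014}.

\begin{lemma}\label{l:key}
Let $p,L>0$, $\rho:=p/(2L)$ and $b:=p^2/(8L)$. Let $F\in C^2(\R^d)$ satisfy $\partial^2F/\partial\gamma_j^2\ge-L$ for every $j$. Suppose that $F(\gamma)-p\|\gamma\|_1$ attains a nonnegative maximum at some $\hat\gamma\ne0$. Then $F(\rho\nu)\ge b+b\|\nu\|_1$ for some $\nu\in\mathbb Z^d$.
\end{lemma}

\begin{proof}
Choose $j$ with $\hat\gamma_j\ne0$, and obtain $\gamma^+$ by moving that coordinate a distance $\rho$ away from zero. By the first-order condition, the derivative of $F$ at $\hat\gamma$ in this direction is $p$. Therefore
\begin{equation}\label{step}
F(\gamma^+)-\frac p2\|\gamma^+\|_1\ \ge\ F(\hat\gamma)-\frac p2\|\hat\gamma\|_1+\frac{p\rho}2-\frac{L\rho^2}2\ \ge\ b.
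\end{equation}

We now round the coordinates of $\gamma^+$ one at a time. Let $G$ be $F$ as a function of one coordinate, and let the current value $x$ of that coordinate lie in $[a,a+\rho]$ with $a\in\rho\mathbb Z$. On this interval $|y|$ is linear, so the function
\[
y\mapsto G(y)-\frac p4|y|-\frac L2(y-a)(a+\rho-y)
\]
is convex. It therefore attains its maximum at an endpoint $x^\circ$. The endpoint nearer to zero is within $|x|$ of $x$, so $(x-a)(a+\rho-x)\le\rho|x|$. As $L\rho/2=p/4$, we obtain
\[
G(x^\circ)-\frac p4|x^\circ|\ge G(x)-\frac p2|x|.
\]
After $d$ such moves we reach a point $\rho\nu$ with $\nu\in\mathbb Z^d$. Adding the $d$ inequalities and using \eqref{step} gives $F(\rho\nu)-(p/4)\|\rho\nu\|_1\ge b$. This is the claim, because $p\rho/4=b$.
\end{proof}

The next lemma records the two textbook facts that we use without proof. Part (a) is Example 19.8 of \citet{vaart1998}, together with dominated convergence. Part (b) follows from Example 19.7, Theorem 19.5 and Lemma 19.24 of the same book.

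\begin{lemma}\label{l:text}
Let the observations be i.i.d.\ from a fixed law, and let $\{f_\xi\}$ be measurable functions indexed by a compact subset of a Euclidean space.
\begin{enumerate}
\item[(a)] If $f_\xi$ is continuous in $\xi$ and $P\sup_\xi|f_\xi|<\infty$, then $Pf_\xi$ is continuous in $\xi$ and $\sup_\xi|(\mathbb P_n-P)f_\xi|\to_p0$.
\item[(b)] If $|f_\xi-f_{\tilde\xi}|\le V\|\xi-\tilde\xi\|$ for all $\xi,\tilde\xi$, with $PV^2<\infty$ and $Pf_{\xi_0}^2<\infty$, then for every $\delta_n\to0$,
\[
\sup_{\|\xi-\xi_0\|\le\delta_n}\big|\sqrt n(\mathbb P_n-P)(f_\xi-f_{\xi_0})\big|\to_p0.
\]
\end{enumerate}
\end{lemma}

The last lemma confines the variance to a compact interval and bounds the columns of the design. The argument for part (a) is the one used in Lemma 1 of \citet{takeishi2023}.

\begin{lemma}\label{l:event}
Under Assumptions \ref{a:par}--\ref{a:rate}, there are a constant $A>0$ and a compact interval $J\subset(0,\infty)$ containing $\sigma_0^2$ such that, with $\tilde\Theta:=\{\theta\in\Theta:\sigma^2\in J\}$, the following hold w.p.a.1:
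\begin{enumerate}
\item[(a)] $l_n(\theta,\gamma)<l_n(\theta_0,0)$ for all $\theta\in\Theta\setminus\tilde\Theta$ and all $\gamma$;
\item[(b)] $\max_{j\le d}\sum_{i=1}^nZ_{(j),i}^2\le4An$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R:=\min\{(Y-X'\alpha-D\beta)^2,\ (Y-X'\alpha-D(\beta+\lambda))^2\}$. For each $(\alpha,\beta,\lambda)$ we have $PR>0$, since $Y$ has a conditional density. By compactness and Lemma \ref{l:text}(a), there is $c_1>0$ such that $\inf_{\alpha,\beta,\lambda}\mathbb P_nR\ge c_1$ w.p.a.1. A mixture is at most its larger component, so on that event
\[
n^{-1}l_n(\theta,\gamma)\le-\log\sigma-c_1/(2\sigma^2)\qquad\text{for all }\theta,\gamma.
\]
The right side tends to $-\infty$ as $\sigma\to0$ or $\sigma\to\infty$, while $n^{-1}l_n(\theta_0,0)$ converges in probability to a finite constant. This gives $J$.

(b) Integrating the tail bound in Assumption \ref{a:cov}(c) gives $\E\exp(K_2Z_{(j)}^2/2)\le1+K_1$. By Markov's inequality and a union bound, (b) fails with probability at most $d(1+K_1)^ne^{-2K_2An}$. Since $\log d=O(n)$, this tends to zero for large $A$.
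\end{proof}

\end{document}
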